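\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Var}{Var}

\title[On Brascamp--Lieb and $p$-Brunn--Minkowski inequalities]{On the equivalence of strong Brascamp--Lieb and local $p$-Brunn--Minkowski inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kolesnikov, Livshyts and Rotem relating the strong Brascamp--Lieb inequality for an even homogeneous potential to the local $p$-Brunn--Minkowski inequality for its level sets. With the potential taken as a coordinate, both implications follow from completing one square on the half-line. The argument gives an exact equivalence for every admissible value of the constant. We also recover the local log-Brunn--Minkowski inequality for $l^q_n$-balls, $1<q<\infty$.
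\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a convex function on $\R^n$, and let $\mu$ be the probability measure with density proportional to $e^{-\Phi}$. Brascamp and Lieb \cite{BrLi} proved that, under mild regularity assumptions,
\begin{equation}\label{BL}
\Var_\mu f\le C\,\E_\mu(f),\qquad
\E_\mu(f):=\int_{\R^n}\langle (D^2\Phi)^{-1}\nabla f,\nabla f\rangle\,d\mu,
\end{equation}
with $C=1$. This is an infinitesimal form of the Pr\'ekopa--Leindler inequality (see Bobkov--Ledoux \cite{BoLe}). When $\Phi$ and $f$ are even, a constant $C<1$ may be available, and one then speaks of a {\bf strong} Brascamp--Lieb inequality.

The corresponding question for sets is whether symmetry improves the Brunn--Minkowski inequality. B\"or\"oczky--Lutwak--Yang--Zhang \cite{BLYZ} conjectured that symmetric convex bodies satisfy the $p$-Brunn--Minkowski inequality down to the logarithmic case $p=0$. The local form of this problem is due to Colesanti--Livshyts--Marsiglietti \cite{CLM} and Kolesnikov--Milman \cite{KM}. To state it, let $\phi$ be the Minkowski functional of a symmetric convex body $K$, restricted to $\Sph$, and put
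$$
D^2\phi=\phi\cdot I+\nabla^2_{\Sph}\phi,\qquad
\nu=\frac{\phi^{-n}\,d\varphi}{\int_{\Sph}\phi^{-n}\,d\varphi}.
$$
The relevant inequality is
\begin{equation}\label{BM}
\lambda\Var_\nu g\le \E_\nu(g),\qquad
\E_\nu(g):=\int_{\Sph}\langle \phi\,(D^2\phi)^{-1}\nabla_{\Sph}g,\nabla_{\Sph}g\rangle\,d\nu .
\end{equation}
From now on, saying that (\ref{BL}) or (\ref{BM}) holds means that it holds for all {\bf even} continuously differentiable functions. We take $n\ge2$; see Remark \ref{final} for $n=1$.

\begin{definition}
The local $p$-Brunn--Minkowski inequality for $K$ is inequality (\ref{BM}) with $\lambda=n-p$. The case $p=0$ is the local log-Brunn--Minkowski inequality.
\end{definition}

For smooth uniformly convex bodies, a change of variables turns (\ref{BM}) into the usual formulation in terms of the support function; see E.~Milman \cite{Mil} and \cite[Section 3]{KLR}.

We briefly recall related work. Van Handel \cite{Han} proved the local logarithmic inequality for zonoids, and Hu--Ivaki \cite{HI} studied unconditional bodies. A preprint of OpenAI \cite{OAI} presents a proof of the full log-Brunn--Minkowski conjecture; we do not use it. Strong Brascamp--Lieb inequalities were obtained by Cordero-Erausquin--Rotem \cite{CR} for rotation invariant measures and by Colesanti--Kolesnikov--Livshyts--Rotem \cite{CKLR} for certain homogeneous potentials. The method of \cite{CR} was extended to smooth norms in \cite{CLR} and \cite{AKU}. Using second variations of volume, Kolesnikov \cite{Kol} derived a strengthened Brascamp--Lieb inequality from the case $p=0$ without assuming homogeneity.

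Our subject is the following link between (\ref{BL}) and (\ref{BM}), the main result of \cite{KLR}.

\begin{theorem}[Kolesnikov--Livshyts--Rotem {\cite[Theorem 1.4]{KLR}}]\label{klr}
Let $\alpha>1$, let $\phi\in C^2(\Sph)$ be positive and even, and suppose that
$$
\Phi(x)=\frac1\alpha|x|^\alpha\phi^\alpha(\varphi),\qquad \varphi=\frac{x}{|x|},
$$
is strictly convex.
\begin{itemize}
\item If (\ref{BL}) holds with $C=C_\alpha\in[1-\frac1\alpha,1]$, then (\ref{BM}) holds with
$$
\lambda=\frac{(n-\alpha)C_\alpha+\alpha-1}{C_\alpha^2}.
$$
\item If (\ref{BM}) holds with $\lambda=1/C_\nu>0$, then (\ref{BL}) holds with $C=\max\bigl(1-\frac1\alpha,\,nC_\nu\bigr)$.
\end{itemize}
Thus (\ref{BL}) with $C=1-\frac1\alpha$ is equivalent to (\ref{BM}) with $\frac1\lambda=\frac1n\bigl(1-\frac1\alpha\bigr)$.
\end{theorem}

We prove it in a more precise form, in which one relation governs both directions.

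\begin{theorem}\label{main}
Let $\Phi$ be as above, and let $C>0$ and $\lambda>0$ satisfy
\begin{equation}\label{rel}
\lambda=\frac{(n-\alpha)C+\alpha-1}{C^2}.
\end{equation}
\begin{itemize}
\item If (\ref{BL}) holds with constant $C$, at least for compactly supported functions, then (\ref{BM}) holds with constant $\lambda$.
\item If (\ref{BM}) holds with constant $\lambda$, then (\ref{BL}) holds with constant $\max\bigl(1-\frac1\alpha,\,C\bigr)$.
\end{itemize}
In particular, the two inequalities are equivalent whenever $C\ge1-\frac1\alpha$.
\end{theorem}

The proof in \cite[Section 2]{KLR} uses Euclidean polar coordinates, in which $D^2\Phi$ has mixed terms and the conditional measures on rays depend on the direction. It takes the matrix $D^2\Phi$ from \cite{CKLR}, inverts it, and continues with two separate arguments. The first computes moments of a family of test functions and optimizes an exponent. The second averages $f$ along rays, invokes an inequality from \cite{CR}, differentiates the average with respect to the direction, and estimates the derivative by the Cauchy--Schwarz inequality.

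We use $t=\Phi(x)$ as a coordinate, so that the measure and the Hessian both split, and we average over level sets instead of rays. Inequality (\ref{BM}) then applies to $f$ itself, level by level, and what remains is a Hardy inequality on the half-line. \emph{This inequality gives one implication, and its equality case gives the other.} The Hardy inequality and the estimate for the level averages both come from the elementary identity (\ref{square}). No outside result is needed.

The ingredients have a history. Our extremal function $\Phi^kg$ is the test function of \cite{KLR}, where the rescaled radius $|x|\phi$ also appears as a variable of integration. Lemma \ref{line}(a) is the classical spectral gap of the Laguerre operator (see \cite{BGL}); up to a change of variable, it is the inequality that \cite{KLR} takes from \cite{CR}. Identity (\ref{square}) is the ground state substitution, which goes back to Jacobi and is standard for Hardy inequalities (see \cite{FS}). It serves a different purpose in \cite[Proposition 4.1]{KLR}. For the relation between the metric $D^2\phi/\phi$ and the Hessian of the squared norm, see Ivaki--Milman \cite{IM}. The overall scheme is modelled on separation of variables for the harmonic oscillator; compare also Bobkov \cite{Bob}.

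To our knowledge, the second part of Theorem \ref{main} is new for $C>1-\frac1\alpha$. It is informative at $p=0$, where Theorem \ref{klr} returns only the classical constant $1$ (see \cite[Remark 2.6]{KLR}).

\begin{corollary}\label{logcor}
Let $\Phi$ be as above. The body $K$ satisfies the local log-Brunn--Minkowski inequality if and only if (\ref{BL}) holds with
$$
C=\frac{n-\alpha+\sqrt{(n+\alpha)^2-4n}}{2n}<1 .
$$
\end{corollary}

In the last section we give a direct proof of the principal application in \cite{KLR} (Corollary 1.6 and Remark 1.7 there), which originally relied on \cite[Theorem C]{CKLR}.

\begin{corollary}\label{lq}
The $l^q_n$-ball satisfies the local $p$-Brunn--Minkowski inequality with $p=4-n-2q$ if $1<q\le2$, and with $p=-\frac{n}{q-1}$ if $2\le q<\infty$. In both cases $p<0$, so the local log-Brunn--Minkowski inequality follows.
\end{corollary}

\section{Strong Brascamp--Lieb: reduction to the half-line}

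Throughout this section,
$$
\beta=\frac{\alpha}{\alpha-1},\qquad m=\frac n\alpha,\qquad
\rho(t)=\frac{t^{m-1}e^{-t}}{\Gamma(m)},\qquad \gamma=\rho(t)\,dt\ \text{ on }(0,\infty).
$$

{\bf Regularity assumptions:} we only need $\Phi$ to be convex, and $\phi$ to be positive, even, $C^1$ on $\Sph$, and $C^2$ on an open set of full measure. For a positive semidefinite, possibly singular, matrix $A$ we set
\begin{equation}\label{dual}
\langle A^{-1}\xi,\xi\rangle=\sup_v\bigl(2\langle\xi,v\rangle-\langle Av,v\rangle\bigr)\in[0,\infty].
\end{equation}
Variances are understood as $\inf_{c\in\R}\int(f-c)^2\in[0,\infty]$.

The map
$$
x\mapsto(t,\varphi)=\bigl(\Phi(x),\,x/|x|\bigr)
$$
is a $C^1$-diffeomorphism of $\R^n\setminus\{0\}$ onto $(0,\infty)\times\Sph$. We write $f(t,\varphi)$ for a function expressed in these coordinates, and $f_t$ for its derivative in $t$. If $f$ is even, then so is every $f(t,\cdot)$.

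\begin{lemma}\label{split}
In the coordinates $(t,\varphi)$ one has $\mu=\gamma\otimes\nu$ and
\begin{equation}\label{energy}
\E_\mu(f)=\int\beta t f_t^2\,d\mu+\int\frac{\E_\nu(f(t,\cdot))}{\alpha t}\,d\gamma .
\end{equation}
\end{lemma}

\begin{proof}
The radius $r=|x|$ satisfies $r^n=(\alpha t)^m\phi^{-n}$. Hence $r^{n-1}dr\,d\varphi=(\alpha t)^{m-1}dt\,\phi^{-n}d\varphi$, which gives $\mu=\gamma\otimes\nu$.

Let $N(x)=|x|\phi(\varphi)$, so that $\Phi=N^\alpha/\alpha$. By the chain rule, almost everywhere,
$$
D^2\Phi=\frac{\nabla\Phi\otimes\nabla\Phi}{\beta t}+\alpha t\,\frac{D^2N}{N}.
$$
Since $N$ is $1$-homogeneous, its Hessian annihilates $x$ and equals $D^2\phi/|x|$ on $x^\perp$. In the new coordinates, a vector $v$ at $x$ has components $\tau=\langle\nabla\Phi,v\rangle$ and $\eta=v^\perp/|x|$, where $v^\perp$ is its projection onto $x^\perp$. Therefore
$$
\langle D^2\Phi\,v,v\rangle=\frac{\tau^2}{\beta t}+\alpha t\,\Bigl\langle\frac{D^2\phi}{\phi}\eta,\eta\Bigr\rangle,
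\qquad
\langle\nabla f,v\rangle=f_t\,\tau+\langle\nabla_{\Sph}f(t,\cdot),\eta\rangle .
$$
Take the supremum in (\ref{dual}) over $\tau$ and $\eta$ separately, and integrate.
\end{proof}

\begin{lemma}\label{line}
Let $m>0$ and $u\in C^1(0,\infty)$.
\begin{itemize}
\item[(a)] $\Var_\gamma u\le\int t\,(u')^2\,d\gamma$.
\item[(b)] If $k>0$ and $\int t^{-1}u^2\,d\gamma<\infty$, then
$$
k\int u^2\,d\gamma\le\int\Bigl(t\,(u')^2+\frac{k(k+m-1)}{t}\,u^2\Bigr)d\gamma,
$$
with equality if $u=t^k$.
\end{itemize}
\end{lemma}

\begin{proof}
For a smooth function $\psi$, put $L\psi=(t\rho\psi')'/\rho=t\psi''+(m-t)\psi'$. Wherever $\psi\ne0$, the product rule gives
\begin{equation}\label{square}
\Bigl(t\,(u')^2+\frac{L\psi}{\psi}\,u^2\Bigr)\rho
=t\rho\Bigl(u'-\frac{\psi'}{\psi}\,u\Bigr)^2+B',
\qquad B=t\rho\psi'\cdot\frac{u^2}{\psi}.
\end{equation}

(a) Subtract a constant so that $u(m)=0$, and take $\psi=t-m$. Then $L\psi/\psi=-1$, while $B=t\rho u^2/(t-m)$ tends to $0$ as $t\to m$. Integrating (\ref{square}) over $(a,m)$ and $(m,b)$, we get
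$$
\int_a^b\bigl(t\,(u')^2-u^2\bigr)d\gamma\ge B(b)-B(a)\ge0 .
$$
Let $a\to0$ and $b\to\infty$, and use $\Var_\gamma u\le\int u^2d\gamma$.

(b) Take $\psi=t^k$. Then $L\psi/\psi=k(k+m-1)/t-k$ and $B=k\rho u^2\ge0$. By assumption $\int_0^\infty B\,\frac{dt}{t}<\infty$, so $B$ tends to $0$ along some sequences $a_j\downarrow0$ and $b_j\uparrow\infty$. Integrate (\ref{square}) over $(a_j,b_j)$, drop the square, and let $j\to\infty$. For $u=t^k$ the square vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k=\frac1{\beta C}$. Relation (\ref{rel}) says that $\lambda=\alpha\beta\,k(k+m-1)$. Thus Lemma \ref{line}(b), multiplied by $\beta$, reads
\begin{equation}\label{hardy}
\frac1C\int u^2\,d\gamma\le\int\Bigl(\beta t\,(u')^2+\frac{\lambda}{\alpha t}\,u^2\Bigr)d\gamma .
\end{equation}
Since $\lambda>0$, this holds for every $u\in C^1(0,\infty)$: when the integrability condition fails, the right-hand side is infinite. Also $k+m-1>0$, so $\int t^{2k-1}d\gamma<\infty$, and $u=t^k$ gives equality with both sides finite.

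\smallskip
\emph{From (\ref{BL}) to (\ref{BM}).} It suffices to consider an even $g$ with $\int g\,d\nu=0$, $\int g^2d\nu=1$ and $\E_\nu(g)<\infty$. Let $u\in C^1(0,\infty)$ have compact support. By Lemma \ref{split}, inequality (\ref{BL}) for $f=u(t)g(\varphi)$ is
\begin{equation}\label{test}
\frac1C\int u^2\,d\gamma\le\int\Bigl(\beta t\,(u')^2+\frac{\E_\nu(g)}{\alpha t}\,u^2\Bigr)d\gamma .
\end{equation}
This extends to $u=t^k$. Indeed, apply it to $t^k\chi(j^{-1}\log t)$, where $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$, and let $j\to\infty$; the integrands are dominated by a multiple of $t^{2k}+t^{2k-1}$. But for $u=t^k$ there is equality in (\ref{hardy}). Comparing it with (\ref{test}), we get $\E_\nu(g)\ge\lambda$.

\smallskip
\emph{From (\ref{BM}) to (\ref{BL}).} Given an even $f$, put $\bar f(t)=\int f(t,\cdot)\,d\nu$ and $w=f-\bar f$. For every $t$, both $w$ and $w_t$ have zero mean with respect to $\nu$. Hence
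$$
\Var_\mu f=\Var_\gamma\bar f+\int w^2d\mu,\qquad
\int tf_t^2\,d\mu=\int t\,(\bar f')^2d\gamma+\int tw_t^2\,d\mu .
$$
In (\ref{energy}), apply (\ref{BM}) to each $f(t,\cdot)$. Then apply Lemma \ref{line}(a) to $\bar f$, and (\ref{hardy}) to each $w(\cdot,\varphi)$:
\begin{align*}
\E_\mu(f)&\ge\beta\int t\,(\bar f')^2d\gamma+\int\Bigl(\beta t\,w_t^2+\frac{\lambda}{\alpha t}\,w^2\Bigr)d\mu\\
&\ge\beta\Var_\gamma\bar f+\frac1C\int w^2d\mu
\ \ge\ \min\Bigl(\beta,\frac1C\Bigr)\Var_\mu f .
\end{align*}
Since $\frac1\beta=1-\frac1\alpha$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{klr}]
The numerator in (\ref{rel}) equals $(n-1)C+(\alpha-1)(1-C)$, which is positive for $0<C\le1$. So the first assertion is contained in Theorem \ref{main}.

For the second, take $\lambda=1/C_\nu$. Then (\ref{rel}) is a quadratic equation with exactly one positive root $C$. If $C\ge1-\frac1\alpha$, then
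\begin{equation}\label{compare}
C^2=C_\nu\bigl(nC-(\alpha C-\alpha+1)\bigr)\le nC_\nu C .
\end{equation}
So in all cases $\max(1-\frac1\alpha,C)\le\max(1-\frac1\alpha,nC_\nu)$, and Theorem \ref{main} applies. Finally, $C=1-\frac1\alpha$ corresponds in (\ref{rel}) to $\lambda=n/C$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{logcor}]
The stated $C$ is the positive root of (\ref{rel}) for $\lambda=n$. It lies in $(1-\frac1\alpha,1)$, because the right-hand side of (\ref{rel}) takes the values $n\beta$ and $n-1$ at the ends of this interval. Apply Theorem \ref{main}.
\end{proof}

\begin{remark}\label{final}
The function $f=\Phi$ has variance $m$ and energy $\beta m$, so (\ref{BL}) never holds with $C<1-\frac1\alpha$. By (\ref{compare}), Theorem \ref{main} strictly improves the second part of Theorem \ref{klr} whenever $nC_\nu>1-\frac1\alpha$. For $n=1$, even functions on the sphere are constant, and both theorems reduce to Lemma \ref{line}(a).
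\end{remark}

\section{Eigenvalue estimates for $l^q_n$-balls}

For the $l^q_n$-ball, the choice $\alpha=q$ makes $\mu$ a product measure, as in \cite[Example 4.2]{KLR}. We estimate its even spectral gap by the standard Hoeffding decomposition (see Efron--Stein \cite{ES}).

\begin{proof}[Proof of Corollary \ref{lq}]
Let $V(s)=|s|^q/q$, and let $\sigma$ be the probability measure on $\R$ with density proportional to $e^{-V}$. Take $\Phi(x)=\sum_iV(x_i)$, so that $\mu=\sigma^{\otimes n}$ and $\beta=\frac q{q-1}$. The regularity assumptions of Section 2 are satisfied.

For $u\in C^1(\R)$, the Cauchy--Schwarz inequality and Tonelli's theorem give the one-dimensional Brascamp--Lieb inequality:
\begin{equation}\label{oneD}
\Var_\sigma u\le\int(u-u(0))^2d\sigma
\le\int V'(s)\Bigl(\int_0^s\frac{u'(y)^2}{V''(y)}\,dy\Bigr)d\sigma(s)
=\int\frac{(u')^2}{V''}\,d\sigma .
\end{equation}
If $u$ is even, then Lemma \ref{line}(a), with $m=1/q$ and $t=V(s)$, improves this to
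\begin{equation}\label{oneDeven}
\beta\Var_\sigma u\le\int\frac{(u')^2}{V''}\,d\sigma .
\end{equation}

Let $f\in C^1(\R^n)$ be even and compactly supported. Denote by $P_i$ integration in $x_i$ against $\sigma$, and write
$$
f=\sum_{S\subset\{1,\dots,n\}}f_S,\qquad f_S=\prod_{i\in S}(I-P_i)\prod_{i\notin S}P_i\,f .
$$
The terms are orthogonal in $L^2(\mu)$, and $f_{\{i\}}$ is an even function of $x_i$ with mean zero. Moreover, $\partial_if_{\{i\}}$ is the average of $\partial_if$ over the other variables. Using (\ref{oneDeven}) and (\ref{oneD}) in the variable $x_i$, we obtain
\begin{align*}
\int\frac{(\partial_if)^2}{V''(x_i)}\,d\mu
&=\int\frac{(\partial_if_{\{i\}})^2}{V''(x_i)}\,d\mu+\int\frac{(\partial_i(f-f_{\{i\}}))^2}{V''(x_i)}\,d\mu\\
&\ge\beta\int f_{\{i\}}^2\,d\mu+\sum_{S\ni i,\ |S|\ge2}\int f_S^2\,d\mu .
\end{align*}
Sum over $i$. Every $S$ with $|S|\ge2$ is counted at least twice, so $\E_\mu(f)\ge\min(\beta,2)\Var_\mu f$.

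Now apply the first part of Theorem \ref{main}. For $q\le2$ we have $C=\frac12$ and $\lambda=2(n+q-2)$. For $q\ge2$ we have $C=1-\frac1q$ and $\lambda=\frac{nq}{q-1}$. In each case $p=n-\lambda$ is the stated value.
\end{proof}

\begin{remark}
For $q=1$ the matrix $D^2\phi$ vanishes almost everywhere, so (\ref{BM}) has content only as a limit $q\to1$. The exponent in Corollary \ref{lq} then tends to $2-n\le0$.
\end{remark}

\end{document}
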